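\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=27mm]{geometry}

\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Acal}{{\cal A}}
\newcommand{\Vcal}{{\cal V}}
\newcommand{\Gcal}{{\cal G}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{The least boundary gradient that produces a point defect of a harmonic map in a spherical droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Preliminaries}
\label{sec:prelim}

Let $B\subset\Rr^3$ be the open unit ball, with boundary $S^2$ and outward normal $\nu$. Let $S^k\subset\Rr^{k+1}$, $k\geq 2$, be the unit sphere. We consider maps $u\in W^{1,2}(B;S^k)$ and their Dirichlet energy
\begin{equation}
E[u]=\int_B|\nabla u|^2\,dx .
\end{equation}
For $k=2$ this is the one-constant Oseen--Frank energy of a nematic droplet, and the singular points of $u$ are its point defects. The trace of $u$ on $S^2$ is denoted by $\varphi$ and its tangential gradient by $\nabla_T\varphi$. Repeated indices are summed.

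We call $u$ a \emph{minimizer} if it has least energy among the maps in $W^{1,2}(B;S^k)$ with the same trace. We call it \emph{weakly harmonic} if
\begin{equation}
\label{eq:hm}
-\Delta u=|\nabla u|^2u
\end{equation}
in the sense of distributions. A weakly harmonic map is \emph{stationary} if its stress tensor
\begin{equation}
S_{ij}=|\nabla u|^2\delta_{ij}-2\,\partial_iu\cdot\partial_ju
\end{equation}
is divergence-free in $B$. Minimizers and smooth solutions of (\ref{eq:hm}) are stationary.

We measure the boundary data by
\begin{equation}
\label{eq:Mq}
M_q(\varphi)=4\pi\left(\frac{1}{4\pi}\int_{S^2}|\nabla_T\varphi|^q\,dA\right)^{2/q},\qquad 2\leq q<\infty,
\end{equation}
and by $M_\infty(\varphi)=4\pi\|\nabla_T\varphi\|^2_{L^\infty}$. The quantity $M_q$ is nondecreasing in $q$, and $M_2(\varphi)$ is the Dirichlet energy of $\varphi$. A \emph{hedgehog} is a map
\begin{equation}
\label{eq:hedgehog}
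u(x)=\frac{Ox}{|x|},\qquad O:\Rr^3\to\Rr^{k+1}\ \textrm{a linear isometry}.
\end{equation}
Hedgehogs are stationary, and for $k=2$ they are minimizers \cite{bcl}. Their traces satisfy $M_q=8\pi$ for every $q$.

Our aim is to find out how large the boundary gradient must be before a defect can appear. Define
\begin{equation}
\label{eq:tau}
\tau_q=\inf\left\{M_q(\varphi):\ \textrm{some minimizer $u:B\to S^2$ with trace $\varphi$ has a singular point in $B$}\right\}.
\end{equation}
The hedgehog gives $\tau_q\leq 8\pi$. Boundary data of nonzero degree force a defect, and they have $M_2\geq8\pi$. Topology does not decide the question, however, because minimizers with data of degree zero can have arbitrarily many defects \cite{al}. Almgren and Lieb bounded the number of defects by a constant multiple of $M_2(\varphi)$ \cite[Theorem 2.12]{al}, which shows that $\tau_2>0$. Their theorem was extended to fractional trace spaces in \cite{mms}, and uniqueness for small data was studied by Struwe \cite{struwe2}. These results give no value for $\tau_q$.

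We now collect the known facts that we need.

\begin{proposition}
\label{prop:spheres}
A nonconstant weakly harmonic map $\omega:S^2\to S^k$ is smooth and satisfies $M_2(\omega)\geq 8\pi$.
\end{proposition}
\textit{Proof:} Smoothness is H\'elein's theorem \cite{helein}. The map is a conformal branched minimal immersion \cite{sacks}, so that $M_2(\omega)$ is twice its area. The area of a minimal two-sphere in $S^k$ is at least $4\pi$ \cite{calabi}. $\Box$

\begin{proposition}
\label{prop:density}
Let $u:B\to S^k$ be stationary and let $a\in B$. The function $r\mapsto r^{-1}\int_{B(a,r)}|\nabla u|^2dx$ is nondecreasing for $0<r<1-|a|$. Let $\Theta(a)$ be its limit as $r\to0$. If $u$ is not smooth near $a$, then $\Theta(a)\geq 8\pi$.
\end{proposition}
\textit{Proof:} The first assertion is the monotonicity formula \cite{simon}. If $\Theta(a)=0$, then $u$ is smooth near $a$ by \cite{evans}.

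Suppose that $\Theta(a)>0$. By \cite{lin}, along a sequence $r\to0$ the maps $u(a+r\,\cdot)$ converge weakly to a weakly harmonic map $\omega(x/|x|)$. Their energy measures converge to the energy measure of this map plus a defect measure, which is one-rectifiable and has constant density along each of a family of rays from the origin. Thus $\Theta(a)$ is $M_2(\omega)$ plus the sum of the densities of the rays. By the energy identity of \cite{lr}, the density of each ray is a finite sum of energies of nonconstant harmonic maps $S^2\to S^k$. Proposition~\ref{prop:spheres} now gives $\Theta(a)\geq8\pi$. $\Box$

\begin{proposition}
\label{prop:boundary}
\textup{\cite{su}} A minimizer with smooth trace is smooth in a neighbourhood of $S^2$ in $\overline B$.
\end{proposition}

\begin{proposition}
\label{prop:path}
Let $\varphi\in W^{1,2}(S^2;S^k)$ and $M_2(\varphi)<8\pi$. Then
\newline (i) $\varphi$ is the $L^2$-limit of smooth maps $\varphi_j:S^2\to S^k$ with $M_2(\varphi_j)\leq M_2(\varphi)$;
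\newline (ii) if $\varphi$ is smooth, there is a path of smooth maps $\varphi_s:S^2\to S^k$, $0\leq s\leq1$, continuous in $C^3$, such that $\varphi_0$ is constant, $\varphi_1=\varphi$ and $M_2(\varphi_s)\leq M_2(\varphi)$.
\end{proposition}
\textit{Proof:} Let $f_t$ be Struwe's solution of the harmonic map heat flow with initial value $\varphi$ \cite{struwe1}. Its energy is nonincreasing. It can lose compactness, at a finite time or along a suitable sequence $t\to\infty$, only by splitting off a nonconstant harmonic two-sphere, and Proposition~\ref{prop:spheres} excludes this. Hence $f_t$ is smooth for $t>0$, and for $t\geq0$ if $\varphi$ is smooth. Letting $t\to0$ gives (i).

Along a sequence $t\to\infty$, the maps $f_t$ converge in $W^{2,2}$, and hence uniformly, to a harmonic map. By Proposition~\ref{prop:spheres} the limit is a constant $c$. We may assume that $\varphi$ is nonconstant. Choose $T$ with $|f_T-c|\leq\frac12$ and $4M_2(f_T)\leq M_2(\varphi)$. Join $c$ to $f_T$ by projecting the maps $(1-s)c+sf_T$ radially onto $S^k$, and then follow the flow from time $T$ back to time $0$. This gives (ii). $\Box$

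\section{Statement of main results}
\label{sec:main}

We say that $u\in W^{1,2}(B;S^k)$ is \emph{admissible} if it is a minimizer with trace in $W^{1,2}(S^2;S^k)$, or if it is stationary and of class $C^1$ in a neighbourhood of $S^2$ in $\overline B$. The first theorem identifies the hedgehog as the singular map with the least boundary gradient.

\begin{theorem}
\label{thm:1}
Let $k\geq2$ and $3\leq q\leq\infty$. Let $u:B\to S^k$ be admissible, and suppose that its trace satisfies
\begin{equation}
M_q(\varphi)\leq 8\pi .
\end{equation}
Then either $u$ is smooth in $B$ or $u$ is a hedgehog (\ref{eq:hedgehog}). In particular
\begin{equation}
\tau_q=8\pi\qquad\textrm{for } 3\leq q\leq\infty,
\end{equation}
and the infimum in (\ref{eq:tau}) is attained only by the isometries of $S^2$.
\end{theorem}

Theorem~\ref{thm:1} follows from a bound on the density at an arbitrary point.

\begin{proposition}
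\label{prop:point}
Let $u$ be admissible, let $a\in B$ and put $\rho=|x-a|$. Then
\begin{equation}
\label{eq:point}
\Theta(a)+2\int_B\frac{1}{\rho}\left|\frac{\partial u}{\partial\rho}\right|^2dx\leq\left(1-\frac{|a|^4}{270}\right)^{1/3}M_3(\varphi).
\end{equation}
\end{proposition}

The second theorem concerns the exponent $q=2$ of Almgren and Lieb. This case is conformally invariant, so the data may concentrate at a boundary point at no cost. Here we obtain uniqueness and a coercivity estimate as well as regularity.

\begin{theorem}
\label{thm:2}
Let $\varphi\in W^{1,2}(S^2;S^k)$ satisfy
\begin{equation}
\label{eq:small}
M_2(\varphi)\leq 6\pi\quad\textrm{if }k=2,\qquad M_2(\varphi)\leq\frac{9\pi}{2}\quad\textrm{if }k\geq3 .
\end{equation}
Then there is exactly one minimizer $u$ with trace $\varphi$. It is smooth in $B$, and smooth in $\overline B$ if $\varphi$ is smooth. Every $v\in W^{1,2}(B;S^k)$ with trace $\varphi$ satisfies
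\begin{equation}
\label{eq:coercive}
E[v]-E[u]\geq\frac15\int_B|\nabla(v-u)|^2\,dx .
\end{equation}
\end{theorem}

\textit{Comment: For $2\leq q<3$, Theorem~\ref{thm:2} gives $6\pi\leq\tau_q\leq8\pi$. We do not determine $\tau_q$ in this range. In particular, we do not prove that $\tau_2=8\pi$.}

The proofs are related to earlier work in the following ways.

(i) Proposition~\ref{prop:point} starts from the classical Pohozaev--Rellich identity with a radial multiplier centred at the defect. The closest earlier work is \cite{relaxed}. There, a density bound obtained by completing the square in the boundary stress is used to study the relaxed energy and continuous harmonic extensions. We claim no novelty for that step, which is Lemma~\ref{lem:rellich} below. Sharp estimates at a prescribed point were found for minimal submanifolds in \cite{bh}, and related monotonicity formulae for harmonic maps in \cite{zhu}; those estimates involve interior area or energy. The new step here is Lemma~\ref{lem:weight}. It shows that, for a suitably shifted multiplier, the boundary weight has mean cube at most one wherever the defect lies.

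(ii) Theorem~\ref{thm:2} uses the Bochner formula with the refined Kato inequality, as in \cite{lw}. We apply them to $|\nabla u|^{1/2}$, the power that appears in the work of Stein and Weiss on harmonic gradients \cite{sw}. The resulting differential inequality is conformally invariant. Lemmas~\ref{lem:barrier} and \ref{lem:eigen} play the part that Bol's inequality and Bandle's eigenvalue bound play for the Liouville equation in the plane \cite{bandle}. Sharp conformally invariant inequalities for harmonic extensions were proved in \cite{hwy}.

(iii) The use of convexity to single out a stable branch is familiar from scalar problems \cite{kk}. The passage from a Hardy-type inequality to global minimality is the argument used for the equator map in \cite{jk}.

\section{Absence of point defects}
\label{sec:proofs}

We begin with Proposition~\ref{prop:point} and Theorem~\ref{thm:1}. For a vector field $X$ on $S^2$, we write $X_\nu=X\cdot\nu$ and $X_T=X-X_\nu\nu$.

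\begin{lemma}
\label{lem:rellich}
Let $u$ be admissible. Let $X$ be a Lipschitz vector field on $\overline B$ that is smooth near $S^2$ and satisfies $X_\nu>0$ on $S^2$. Then
\begin{equation}
\label{eq:rellich}
\int_BS_{ij}\,\partial_jX_i\,dx\leq\int_{S^2}\frac{|X|^2}{X_\nu}\,|\nabla_T\varphi|^2\,dA .
\end{equation}
\end{lemma}
\textit{Proof:} After mollifying away from $S^2$ and extending, we may assume that $X\in C_c^\infty(\Rr^3;\Rr^3)$. Put $V=(X_T\cdot\nabla_T)\varphi$. Since $|V|\leq|X_T|\,|\nabla_T\varphi|$, it suffices to prove that
\begin{equation}
\label{eq:rellich2}
\int_BS_{ij}\,\partial_jX_i\,dx\leq\int_{S^2}\left(X_\nu|\nabla_T\varphi|^2+\frac{|V|^2}{X_\nu}\right)dA .
\end{equation}

Suppose first that $u$ is stationary and $C^1$ near $S^2$. Then the left-hand side equals $\int_{S^2}S_{ij}X_i\nu_j\,dA$, and
\begin{align*}
S_{ij}X_i\nu_j&=X_\nu|\nabla_T\varphi|^2-X_\nu|\partial_\nu u|^2-2V\cdot\partial_\nu u\\
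&=X_\nu|\nabla_T\varphi|^2+\frac{|V|^2}{X_\nu}-\frac{|X_\nu\partial_\nu u+V|^2}{X_\nu}.
\end{align*}
This gives (\ref{eq:rellich2}).

Suppose next that $u$ is a minimizer with $\varphi\in W^{1,2}$. Let $\Psi_t$ be the flow of $X$. For small $t>0$, the set $\Psi_t(B)$ is the union of $B$ and the collar $\{\Psi_\sigma(x):x\in S^2,\ 0\leq\sigma<t\}$. Extend $u$ to the collar by $u(\Psi_\sigma(x))=\varphi(x)$. At $\sigma=0$, the volume element of the collar is $X_\nu\,d\sigma\,dA$ and the normal derivative of the extension is $-V/X_\nu$. The energy in the collar is therefore $t$ times the right-hand side of (\ref{eq:rellich2}), up to an error $O(t^2)$. The map $u\circ\Psi_t$ belongs to $W^{1,2}(B;S^k)$ and has trace $\varphi$. A change of variables gives
$$
E[u\circ\Psi_t]=E[u]-t\int_BS_{ij}\,\partial_jX_i\,dx+t\int_{S^2}\left(X_\nu|\nabla_T\varphi|^2+\frac{|V|^2}{X_\nu}\right)dA+O(t^2).
$$
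Since $E[u\circ\Psi_t]\geq E[u]$, we again obtain (\ref{eq:rellich2}). $\Box$

Adding a constant vector to $X$ leaves the left-hand side of (\ref{eq:rellich}) unchanged. We add the position vector of the defect to the radial multiplier.

\begin{lemma}
\label{lem:weight}
Let $a\in B$ and
\begin{equation}
X(x)=\frac{x-a}{|x-a|}+a .
\end{equation}
Then $X_\nu>0$ on $S^2$, and the weight $w=|X|^2/X_\nu$ satisfies
\begin{equation}
\label{eq:cube}
\frac1{4\pi}\int_{S^2}w^3\,dA\leq1-\frac{|a|^4}{270}.
\end{equation}
\end{lemma}
\textit{Proof:} If $a=0$, then $w=X_\nu=1$. Let $\alpha=|a|\in(0,1)$ and $\delta=1-\alpha^2$. For $x\in S^2$, put $\rho=|x-a|$ and $y=1-\rho\in[-\alpha,\alpha]$. We have $2a\cdot x=2-\delta-\rho^2$, and therefore
\begin{align*}
\rho\,|X|^2&=\rho(2-\delta)+\delta-\rho^2=(1-y^2)+\delta y,\\
2\rho\,X_\nu&=\delta+\rho^2+\rho(2-\delta-\rho^2)=(1-y^2)(2-y)+\delta y .
\end{align*}
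Introduce
$$
\lambda=\frac{\delta}{1-y^2}\in(0,1],\qquad\mu=\frac{1-\lambda}{2}\in\left[0,\tfrac12\right),\qquad m=1-\mu .
$$
All three are even functions of $y$. We obtain $\rho X_\nu=(1-y^2)(1-\mu y)>0$ and
\begin{equation}
w=\frac{1+\lambda y}{1-\mu y}=1+z,\qquad z=\frac{my}{1-\mu y},\qquad 1-y=(1-\mu y)(1-z).
\end{equation}
Under normalized surface measure, $a\cdot x$ is uniformly distributed on $[-\alpha,\alpha]$. Since $d(a\cdot x)=(1-y)\,dy$, it follows that
\begin{equation}
\label{eq:mean}
\frac1{4\pi}\int_{S^2}w^3\,dA=\frac1{2\alpha}\int_{-\alpha}^{\alpha}(1-y)\,w^3\,dy .
\end{equation}
Using $(1-z)(1+z)^3=1+2z-2z^3-z^4$, we find that
$$
(1-y)\,w^3=1+(2m-\mu)y-\frac{2m^3y^3}{(1-\mu y)^2}-\frac{m^4y^4}{(1-\mu y)^3}.
$$
For either sign of $y$ we have $y^3/(1-\mu y)^2\geq y^3$. Moreover, $m\geq\frac12$ and $0<1-\mu y\leq\frac32$. Hence
$$
(1-y)\,w^3\leq1+(2m-\mu)y-2m^3y^3-\frac{y^4}{54}.
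$$
The second and third terms on the right are odd in $y$, and the mean of $y^4$ over $[-\alpha,\alpha]$ is $\alpha^4/5$. Substitution into (\ref{eq:mean}) gives (\ref{eq:cube}). $\Box$

\medskip
\textit{Proof of Proposition~\ref{prop:point}:} For $0<r<1-|a|$, apply Lemma~\ref{lem:rellich} to
$$
X(x)=\frac{x-a}{\max\{\rho,r\}}+a .
$$
In $B(a,r)$ we have $S_{ij}\partial_jX_i=|\nabla u|^2/r$. Outside this ball we have $S_{ij}\partial_jX_i=2|\partial_\rho u|^2/\rho$. On $S^2$, the field agrees with that of Lemma~\ref{lem:weight}. Thus
$$
\frac1r\int_{B(a,r)}|\nabla u|^2\,dx+2\int_{B\setminus B(a,r)}\frac{|\partial_\rho u|^2}{\rho}\,dx\leq\int_{S^2}w\,|\nabla_T\varphi|^2\,dA .
$$
By H\"older's inequality, the right-hand side is at most $\left(\frac1{4\pi}\int_{S^2}w^3dA\right)^{1/3}M_3(\varphi)$. We use (\ref{eq:cube}) and let $r\to0$. $\Box$

\medskip
\textit{Proof of Theorem~\ref{thm:1}:} We have $M_3(\varphi)\leq M_q(\varphi)\leq8\pi$. Suppose that $u$ has a singular point $a\in B$. Then $\Theta(a)\geq8\pi$ by Proposition~\ref{prop:density}, and (\ref{eq:point}) forces
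$$
a=0,\qquad\partial_\rho u=0,\qquad\Theta(0)=M_3(\varphi)=8\pi .
$$
Hence $u(x)=\varphi(x/|x|)$, the map $\varphi$ is weakly harmonic on $S^2$, and $M_2(\varphi)=\Theta(0)=M_3(\varphi)$. The equality case of H\"older's inequality gives $|\nabla_T\varphi|^2=2$ almost everywhere. Therefore $-\Delta_{S^2}\varphi=2\varphi$, so that $\varphi(x)=Ox$ for a linear map $O$. Since $|Ox|=1$ on $S^2$, this map is an isometry.

The assertions about $\tau_q$ follow because hedgehogs are minimizers when $k=2$. $\Box$

\subsection{A conformally invariant inequality for $|\nabla u|^{1/2}$}
\label{sec:conformal}

We turn to Theorem~\ref{thm:2}. Put $\kappa=\frac12$ if $k=2$ and $\kappa=\frac23$ if $k\geq3$. The hypothesis (\ref{eq:small}) then reads
\begin{equation}
\label{eq:small2}
M_2(\varphi)\leq\frac{3\pi}{\kappa}.
\end{equation}
Let $\Gcal$ be the set of positive functions $g\in C^\infty(\overline B)$ such that
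\begin{equation}
\label{eq:sub}
-\Delta g\leq\frac\kappa2\,g^5\quad\textrm{in }B .
\end{equation}

\begin{lemma}
\label{lem:bochner}
If $u\in C^\infty(\overline B;S^k)$ is harmonic, then $g_\epsilon=(|\nabla u|^2+\epsilon)^{1/4}$ belongs to $\Gcal$ for every $\epsilon>0$.
\end{lemma}
\textit{Proof:} Let $e=|\nabla u|^2$ and $\gamma_{ij}=\partial_iu\cdot\partial_ju$. Let $H_{ij}$ be the component of $\partial_i\partial_ju$ tangent to $S^k$. The Bochner formula is
$$
\frac12\Delta e=|H|^2-\left(e^2-\gamma_{ij}\gamma_{ij}\right).
$$
The matrix $\gamma$ is nonnegative, has trace $e$, and has rank at most $\min\{k,3\}$. Hence $e^2-\gamma_{ij}\gamma_{ij}\leq\kappa e^2$.

Each component of $H$ is a symmetric traceless $3\times3$ matrix. The squared operator norm of such a matrix is at most $\frac23$ of its squared Euclidean norm. For a unit vector $\xi$ we have $\xi\cdot\nabla e=2\xi_iH_{ij}\cdot\partial_ju$, and so $|\nabla e|^2\leq\frac83\,e\,|H|^2$. It follows that
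$$
\Delta g_\epsilon=\frac14(e+\epsilon)^{-3/4}\left(\Delta e-\frac{3|\nabla e|^2}{4(e+\epsilon)}\right)\geq-\frac\kappa2\,(e+\epsilon)^{-3/4}e^2\geq-\frac\kappa2\,g_\epsilon^5 .\qquad\Box
$$

Let $\Rr^3_+=\{y\in\Rr^3:y_3>0\}$ and $p=(0,0,1)$. The inversion
$$
\Phi(y)=-p+\frac{2(y+p)}{|y+p|^2}
$$
maps $\Rr^3_+$ onto $B$. For a nonnegative function $g\in C(\overline B)$, define the Kelvin transform
$$
G(y)=\frac{\sqrt2}{|y+p|}\,g(\Phi(y))
$$
and the two quantities
\begin{equation}
\Acal(g)=\int_{S^2}g^4\,dA=\int_{\partial\Rr^3_+}G^4\,dA,\qquad\Vcal(g)=\int_{\Rr^3_+}y_3\,G^8\,dy .
\end{equation}
Both are finite and are continuous under uniform convergence of $g$.

\begin{lemma}
\label{lem:barrier}
Every $g\in\Gcal$ satisfies
\begin{equation}
\label{eq:barrier}
\Acal(g)\geq4\sqrt{3\pi\,\Vcal(g)}-2\kappa\,\Vcal(g).
\end{equation}
In particular, if $\Vcal(g)=3\pi/\kappa^2$, then $\Acal(g)\geq6\pi/\kappa$. Both statements also hold for uniform limits of functions in $\Gcal$.
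\end{lemma}
\textit{Proof:} The Kelvin transform preserves (\ref{eq:sub}), so that $-\Delta G\leq\frac\kappa2G^5$ in $\Rr^3_+$. Put $f=G^2$. Then
\begin{equation}
\label{eq:f}
\Delta(f^2)=12G^2|\nabla G|^2+4G^3\Delta G\geq3|\nabla f|^2-2\kappa f^4 .
\end{equation}
At infinity, $f=O(|y|^{-2})$ and $\nabla f=O(|y|^{-3})$. Multiply (\ref{eq:f}) by $y_3$ and apply Green's formula on large half-balls. The contribution of the curved boundary tends to zero, and that of the flat boundary tends to $\Acal(g)$. We obtain
\begin{equation}
\label{eq:green}
\Acal(g)\geq3I-2\kappa\,\Vcal(g),\qquad I=\int_{\Rr^3_+}y_3|\nabla f|^2\,dy .
\end{equation}

To estimate $I$, we use the standard device of regarding $y_3$ as the radial variable in $\Rr^2$. The function $F(y_1,y_2,\zeta)=f(y_1,y_2,|\zeta|)$, $\zeta\in\Rr^2$, is Lipschitz on $\Rr^4$ and satisfies
$$
\int_{\Rr^4}|\nabla F|^2=2\pi I,\qquad\int_{\Rr^4}F^4=2\pi\,\Vcal(g).
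$$
The sharp Sobolev inequality in $\Rr^4$ \cite{talenti} states that
$$
\left(\int_{\Rr^4}|\nabla F|^2\right)^2\geq\frac{32\pi^2}{3}\int_{\Rr^4}F^4 .
$$
Hence $I^2\geq\frac{16\pi}{3}\Vcal(g)$, and (\ref{eq:barrier}) follows from (\ref{eq:green}). The remaining assertions follow by substitution and by continuity. $\Box$

Thus, if $\Acal(g)<6\pi/\kappa$, then $\Vcal(g)$ cannot take the value $3\pi/\kappa^2$. Below this value we have a spectral estimate.

\begin{lemma}
\label{lem:eigen}
Let $g\in\Gcal$ satisfy $\Acal(g)<6\pi/\kappa$ and $\Vcal(g)<3\pi/\kappa^2$. Then the first Dirichlet eigenvalue of $-\Delta-\frac{5\kappa}{2}g^4$ in $B$ is positive.
\end{lemma}
\textit{Proof:} Suppose not, and let $\psi\in C^\infty(\overline B)$ be a first eigenfunction that is positive in $B$. Then $-\Delta\psi\leq\frac{5\kappa}2g^4\psi$. For $t\geq0$, convexity gives
$$
-\Delta(g+t\psi)\leq\frac\kappa2\left(g^5+5g^4\,t\psi\right)\leq\frac\kappa2\,(g+t\psi)^5 .
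$$
Hence $g+t\psi\in\Gcal$. Since $\psi$ vanishes on $S^2$, we have $\Acal(g+t\psi)=\Acal(g)<6\pi/\kappa$. The function $t\mapsto\Vcal(g+t\psi)$ is continuous, starts below $3\pi/\kappa^2$ and tends to infinity. It therefore takes the value $3\pi/\kappa^2$, which contradicts Lemma~\ref{lem:barrier}. $\Box$

For $0<\theta<1$, we say that $u\in W^{1,2}(B;S^k)$ has property $(P_\theta)$ if
\begin{equation}
\label{eq:P}
\int_B|\nabla u|^2\eta^2\,dx\leq\theta\int_B|\nabla\eta|^2\,dx\qquad\textrm{for all }\eta\in C_c^\infty(B).
\end{equation}
By Fatou's lemma, (\ref{eq:P}) then holds for all $\eta\in W^{1,2}_0(B)$. We set
$$
\theta_0=\frac{2}{5\kappa}\leq\frac45,\qquad\Vcal[u]=\Vcal\left(|\nabla u|^{1/2}\right)\quad\textrm{for }u\in C^1(\overline B;S^k).
$$

\begin{proposition}
\label{prop:gap}
Let $u\in C^\infty(\overline B;S^k)$ be harmonic, with trace $\varphi$ satisfying (\ref{eq:small2}). Then
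\newline (i) $E[u]\leq M_2(\varphi)$;
\newline (ii) $\Vcal[u]\neq3\pi/\kappa^2$;
\newline (iii) if $\Vcal[u]<3\pi/\kappa^2$, then $u$ has property $(P_{\theta_0})$.
\end{proposition}
\textit{Proof of (i):} Integration of $\partial_j(S_{ij}x_i)=|\nabla u|^2$ over $B$ gives the Pohozaev identity
\begin{equation}
\label{eq:poho}
E[u]=M_2(\varphi)-\int_{S^2}|\partial_\nu u|^2\,dA .
\end{equation}
This proves (i). $\Box$
\newline\textit{Proof of (ii):} By (\ref{eq:poho}),
\begin{equation}
\label{eq:area}
\Acal\left(|\nabla u|^{1/2}\right)=\int_{S^2}|\nabla u|^2\,dA=2M_2(\varphi)-E[u]<\frac{6\pi}{\kappa}.
\end{equation}
The inequality is strict because either $E[u]>0$ or $u$ is constant. By Lemma~\ref{lem:bochner}, $|\nabla u|^{1/2}$ is a uniform limit of functions in $\Gcal$. Hence (ii) follows from Lemma~\ref{lem:barrier}. $\Box$
\newline\textit{Proof of (iii):} By (\ref{eq:area}), the function $g_\epsilon$ satisfies the hypotheses of Lemma~\ref{lem:eigen} for small $\epsilon$. Since $g_\epsilon^4\geq|\nabla u|^2$, that lemma gives (\ref{eq:P}) with $\theta=\theta_0$. $\Box$

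\subsection{Continuation of the minimizer}
\label{sec:continuation}

\begin{lemma}
\label{lem:min}
Let $u$ be weakly harmonic, with trace $\varphi$, and suppose that $u$ has property $(P_\theta)$ for some $\theta<1$.
\newline (i) Every $v\in W^{1,2}(B;S^k)$ with trace $\varphi$ satisfies $E[v]-E[u]\geq(1-\theta)\int_B|\nabla(v-u)|^2dx$. In particular, $u$ is the unique minimizer.
\newline (ii) The map $u$ is smooth in $B$, and smooth in $\overline B$ if $\varphi$ is smooth.
\newline (iii) Let $\varphi$ be smooth. Every smooth map $\tilde\varphi:S^2\to S^k$ that is close enough to $\varphi$ in $C^3$ is the trace of a unique minimizer $\tilde u$. This minimizer is smooth in $\overline B$, and $\tilde u\to u$ in $C^2(\overline B)$ as $\tilde\varphi\to\varphi$ in $C^3$.
\end{lemma}
\textit{Proof of (i):} The function $\eta=v-u$ belongs to $W_0^{1,2}\cap L^\infty$, and $2u\cdot\eta=-|\eta|^2$. Testing (\ref{eq:hm}) with $\eta$ gives
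$$
E[v]-E[u]=\int_B\left(|\nabla\eta|^2+2|\nabla u|^2\,u\cdot\eta\right)dx=\int_B\left(|\nabla\eta|^2-|\nabla u|^2|\eta|^2\right)dx .
$$
We now apply (\ref{eq:P}) to each component of $\eta$. $\Box$
\newline\textit{Proof of (ii):} By (i), $u$ is stationary. Suppose that $a\in B$ is singular and fix $0<R<1-|a|$. Proposition~\ref{prop:density} gives $\int_{B(a,r)}|\nabla u|^2dx\geq8\pi r$ for $r\leq R$. For $\eta=\max\{R-|x-a|,0\}$ we then have
$$
\int_B|\nabla u|^2\eta^2\,dx=\int_0^R2(R-r)\int_{B(a,r)}|\nabla u|^2\,dx\,dr\geq\frac{8\pi R^3}{3}=2\int_B|\nabla\eta|^2\,dx .
$$
This contradicts (\ref{eq:P}). Smoothness up to the boundary follows from Proposition~\ref{prop:boundary}. $\Box$
\newline\textit{Proof of (iii):} Let $h$ be the componentwise harmonic extension of $\tilde\varphi-\varphi$. We seek a harmonic map of the form
$$
\tilde u=\frac{u+h+\xi}{|u+h+\xi|},
$$
where $\xi\in C^{2,1/2}(\overline B;\Rr^{k+1})$ satisfies $\xi\cdot u=0$ in $B$ and $\xi=0$ on $S^2$. The field $\Delta\tilde u+|\nabla\tilde u|^2\tilde u$ is orthogonal to $\tilde u$. For $\tilde u$ close to $u$, it therefore vanishes if and only if its projection onto $u^\perp$ vanishes.

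The derivative of this projection with respect to $\xi$, at $h=\xi=0$, is minus the Jacobi operator of $u$. The Jacobi operator is elliptic and self-adjoint, with quadratic form
$$
\int_B\left(|\nabla\xi|^2-|\nabla u|^2|\xi|^2\right)dx\geq(1-\theta)\int_B|\nabla\xi|^2\,dx .
$$
By Schauder theory it is an isomorphism onto the $C^{0,1/2}$ fields orthogonal to $u$. The implicit function theorem yields a harmonic map $\tilde u$ with trace $\tilde\varphi$, and $\tilde u\to u$ in $C^{2,1/2}(\overline B)$ as $\tilde\varphi\to\varphi$. By elliptic regularity, $\tilde u$ is smooth in $\overline B$.

Finally, $|\nabla\tilde u|^2\to|\nabla u|^2$ uniformly. By the Poincar\'e inequality, $\tilde u$ has property $(P_{(1+\theta)/2})$ when $\tilde\varphi$ is close enough to $\varphi$. Part (i) shows that $\tilde u$ is the unique minimizer. $\Box$

\begin{lemma}
\label{lem:limit}
Let $u_j:B\to S^k$ be weakly harmonic maps with bounded energies and with property $(P_\theta)$. Suppose that their traces converge to $\varphi$ in $L^2$. Then there is a weakly harmonic map with trace $\varphi$ and with property $(P_\theta)$.
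\end{lemma}
\textit{Proof:} A subsequence converges, weakly in $W^{1,2}$ and strongly in $L^2$, to a map $u:B\to S^k$ with trace $\varphi$. Equation (\ref{eq:hm}) is equivalent to the conservation laws
$$
\textrm{div}\left(u^\alpha\nabla u^\beta-u^\beta\nabla u^\alpha\right)=0,\qquad1\leq\alpha,\beta\leq k+1;
$$
see \cite{helein}. These laws pass to the limit. For fixed $\eta$, the left-hand side of (\ref{eq:P}) is weakly lower semicontinuous in $u$, so that (\ref{eq:P}) also passes to the limit. $\Box$

\medskip
\textit{Proof of Theorem~\ref{thm:2}:} By Lemma~\ref{lem:min}(i) and (ii), and because $1-\theta_0\geq\frac15$, it suffices to find a weakly harmonic map with trace $\varphi$ and with property $(P_{\theta_0})$.

Assume first that $\varphi$ is smooth. Since $3\pi/\kappa<8\pi$, Proposition~\ref{prop:path}(ii) gives a path $\varphi_s$ from a constant to $\varphi$ along which (\ref{eq:small2}) holds. Let $\Sigma$ be the set of $s\in[0,1]$ for which $\varphi_s$ is the trace of a harmonic map $u_s\in C^\infty(\overline B;S^k)$ with
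$$
\Vcal[u_s]<\frac{3\pi}{\kappa^2}.
$$
The constant map shows that $0\in\Sigma$. For $s\in\Sigma$, the map $u_s$ has property $(P_{\theta_0})$ by Proposition~\ref{prop:gap}(iii), so it is the unique minimizer with trace $\varphi_s$. Since $\Vcal[\,\cdot\,]$ is continuous in $C^1(\overline B)$, Lemma~\ref{lem:min}(iii) shows that $\Sigma$ is open in $[0,1]$.

Let $s_j\in\Sigma$ and $s_j\to s$. By Proposition~\ref{prop:gap}(i) and Lemma~\ref{lem:limit}, there is a weakly harmonic map $u$ with trace $\varphi_s$ and with property $(P_{\theta_0})$. It is smooth in $\overline B$ by Lemma~\ref{lem:min}(ii). The maps $u_{s_j}$ are minimizers, so Lemma~\ref{lem:min}(iii), applied to $u$, shows that $u_{s_j}\to u$ in $C^2(\overline B)$. Hence $\Vcal[u]\leq3\pi/\kappa^2$. Equality is excluded by Proposition~\ref{prop:gap}(ii), and therefore $s\in\Sigma$.

Thus $\Sigma=[0,1]$. The map $u_1$ has trace $\varphi$ and property $(P_{\theta_0})$, and $E[u_1]\leq3\pi/\kappa$.

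For a general $\varphi\in W^{1,2}(S^2;S^k)$ satisfying (\ref{eq:small2}), apply this result to the smooth approximations of Proposition~\ref{prop:path}(i). Lemma~\ref{lem:limit} then provides the required map. $\Box$

\end{document}
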